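# Signal-to-Noise Ratio Inference for Logistic Mixed Models with an Arbitrary Relationship Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study likelihood inference for heritability and other variance parameters in logistic mixed models where every response may be correlated with every other. The design is deterministic. It need only have a bounded spectrum and identify the parameter through the first two moments of the responses. The maximum likelihood estimate then converges at the root-$n$ rate, but its usual normal approximation can fail. We prove that posterior intervals nevertheless have asymptotically exact frequentist coverage for every such design, and that the posterior mean is locally asymptotically minimax. The normal approximation is valid whenever no single response carries a fixed fraction of the Fisher information, and a partial converse holds.

## 1. Introduction

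How much of the risk of a disease is explained by genetic markers? The usual answer comes from a mixed model. Each individual has a latent liability, the liabilities are correlated through a relationship matrix, and only a binary outcome is recorded. Heritability is the ratio of signal variance to total variance on the latent scale. The relationship matrix is dense and irregular, so the sample contains no independent clusters.

For continuous responses, Hu, Li and Li (2025) obtained confidence intervals for this ratio with the predictors held fixed. Their conditions on the relationship matrix are that its spectrum is bounded and that it stays away from the identity. Their estimator uses two moments. Likelihood methods in linear models with random predictors were studied by Jiang et al. (2016) and Dicker and Erdogdu (2016). For binary traits, Bonnet (2018) proved consistency of a moment estimator with random genotypes.

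Likelihood theory for binary responses is harder, because the likelihood is an integral of growing dimension. Precise results exist for independent clusters (Jiang, Wand and Bhaskaran, 2022; Gao, Mo and Lyu, 2026). Jiang (2013) proved consistency by extracting independent subsets of the data. Jiang (2025) proved asymptotic normality for crossed designs by a second-order Laplace approximation. These approaches use independent parts of the sample or many observations per random effect. A general relationship matrix supplies neither, and we know of no earlier rate or limit theorem for the likelihood in that generality.

This paper gives such a theory for the logistic model. No sparsity, mixing, symmetry or randomness of the design is assumed. We prove three results.

First, the global maximum likelihood estimate converges at rate $n^{-1/2}$, with exponential tails.

Second, valid and optimal inference is always available, although it cannot always be based on a normal approximation. We exhibit a well-conditioned design whose log likelihood is not asymptotically quadratic. Our main theorem shows that, for every admissible design, posterior intervals have the nominal frequentist coverage and the posterior mean attains the local minimax risk.

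Third, normal theory holds under a condition of Lindeberg type: deleting any one response must lose a negligible fraction of the information.

The main step is to show that the local likelihood is asymptotically a pivot. Optimality and coverage of Bayes procedures in location problems go back to Pitman (1939), and Chernozhukov and Hong (2004) used related arguments in nonregular models. Our tail bound follows the method of Ibragimov and Has'minskii (1981). We represent conditional expectations by a Langevin diffusion, as Helffer and Sjöstrand (1994) did for covariances and Fan et al. (2025) did for empirical Bayes with random designs. The new device is to start the diffusion at the true random effects and to perturb the parameter and the data together. The mean of the resulting perturbation is known exactly. Its fluctuations are bounded by its own size at earlier times, and this closes the argument without any structure in the design.

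### 1.1 Organization of the paper

Section 2 gives the model and the rate. Section 3 treats inference for every design, and Section 4 the normal approximation. Section 5 discusses limitations. All proofs are in the Supplementary Material.

## 2. Fixed-design random-effects estimation

### 2.1 Model and estimation

Let $\psi(x)=1/(1+e^{-x})$, and let $z$ be a standard normal vector of any finite dimension. Given $z$, the responses $y_1,\ldots,y_n\in\{0,1\}$ are independent, with
$$
\operatorname{pr}(y_i=1\mid z)=\psi(\eta_i),\qquad \eta=\mu_\theta+Z_\theta z. \tag{1}
$$
The parameter lies in a fixed compact box $\Theta\subset\mathbb R^d$ with nonempty interior. Write $f(y\mid x)=\psi(x)^y\{1-\psi(x)\}^{1-y}$. The log likelihood is
$$
\ell(\theta)=\log \operatorname E_z\prod_{i=1}^n f(y_i\mid\eta_i), \tag{2}
$$
and $\hat\theta$ is any maximizer over $\Theta$. The local likelihood, score and information are
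$$
\lambda_\theta(h)=\ell(\theta+h/\sqrt n)-\ell(\theta),\quad \Lambda_\theta=e^{\lambda_\theta},\quad S=\nabla\lambda_\theta(0),\quad I_n(\theta)=\operatorname{cov}_\theta(S).
$$

We write $|\cdot|$, $|\cdot|_4$ and $|\cdot|_\infty$ for the Euclidean, $\ell^4$ and maximum norms, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. The constants $c,C>0$ do not depend on $n$ or on the design. Throughout, $\Theta_0$ is a fixed compact subset of the interior of $\Theta$.

**Condition 1.** The maps $\mu_\theta$ and $Z_\theta$ are twice continuously differentiable. Every derivative $\partial^a$ of order at most two, including order zero, satisfies $|\partial^a\mu_\theta|_\infty+\|\partial^aZ_\theta\|\le C$ on $\Theta$.

**Condition 2.** The mean $m_\theta$ and covariance $\Gamma_\theta$ of $y$ satisfy
$$
|m_\theta-m_{\theta'}|^2+\|\Gamma_\theta-\Gamma_{\theta'}\|_F^2\ge cn|\theta-\theta'|^2\qquad(\theta,\theta'\in\Theta).
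$$

The leading example is the binary version of the model of Hu et al. (2025). There are $N$ individuals and a fixed number $q$ of traits, so $n=Nq$. The $N\times q$ matrix of linear predictors is
$$
W\alpha+XB+E, \tag{3}
$$
possibly plus a known bounded offset. Here $X$ is $N\times p$, the rows of $B$ are independent $\mathcal N(0,\Sigma_b/p)$, and the rows of $E$ are independent $\mathcal N(0,\Sigma_e)$.

The matrix $\Sigma_b$ is positive definite. The matrix $\Sigma_e$ is either absent or positive definite with known diagonal, which fixes the latent scale. The unknown entries of $(\alpha,\Sigma_b,\Sigma_e)$ are parametrized by a diffeomorphism on a neighbourhood of $\Theta$.

Put $K=XX^\top/p$. If $\operatorname{tr}(K)=N$, the signal-to-noise ratio on the latent scale is
$$
r^2=\frac{\operatorname{tr}(\Sigma_b)}{\operatorname{tr}(\Sigma_b)+\operatorname{tr}(\Sigma_e)+q\pi^2/3}.
$$

**Proposition 1 (Design conditions).** *Suppose that $W$ is absent, or has a fixed number of columns, bounded entries and $W^\top W\succeq cNI$. If*
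$$
\|K\|\le C,\qquad \min_iK_{ii}\ge c,\qquad \sum_{i\ne i'}K_{ii'}^2\ge cN, \tag{4}
$$
*then model (3) satisfies Conditions 1 and 2.*

When $K$ has unit diagonal, (4) is the pair of matrix conditions in Theorem 2 of Hu et al. (2025). Random designs are covered by conditioning, whenever (4) holds with probability tending to one.

### 2.2 Rate of convergence

**Theorem 1 (Root-$n$ estimation).** *Under Conditions 1 and 2, $cI\preceq I_n(\theta)\preceq CI$ at every interior $\theta$, and*
$$
\sup_{\theta\in\Theta}\operatorname{pr}_\theta(\sqrt n\,|\hat\theta-\theta|>t)\le Ce^{-ct}\qquad(t>0).
$$

*Remark.* Jiang (2013) used independent subsets to show that the full likelihood separates parameter values. Here separation comes from linear and quadratic statistics of the whole sample, so no two responses need be independent.

## 3. Inference for every design

### 3.1 Failure of the normal approximation

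The model is *locally asymptotically normal* at $\theta_n$ if, for each $h$ and under $\theta_n$,
$$
\lambda_{\theta_n}(h)=h^\top S-\tfrac12h^\top I_n(\theta_n)h+o_P(1). \tag{5}
$$
Conditions 1 and 2 do not imply (5). Consider a twin study with one weak axis of ancestry, on which a single individual is an outlier. Let $n$ be odd, let $a\ne0$ be known, and set
$$
\eta_i=a+\sigma(z_{\lceil i/2\rceil}+n^{-1/2}z_0)\quad(i<n),\qquad \eta_n=a+\sigma z_0. \tag{6}
$$

**Proposition 2 (A nonnormal design).** *Design (6) satisfies (4). For every sufficiently small $\sigma>0$ interior to $\Theta\subset(0,\infty)$, expansion (5) fails. Moreover, there is an $h$ such that, under $\sigma_n=\sigma+h/\sqrt n$, the statistic $\{nI_n(\sigma_n)\}^{1/2}(\hat\sigma-\sigma_n)$ does not converge to $\mathcal N(0,1)$.*

The reason is that a change of order $n^{-1/2}$ in $\sigma$ is confounded with a change of order one in $z_0$. The single response $y_n$ is informative about $z_0$, and hence about $\sigma$.

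### 3.2 Confidence intervals and efficiency

Let $\tau$ be a continuously differentiable function on $\Theta$ with nonvanishing gradient, such as $r^2$. Fix a continuous, strictly positive prior density on $\Theta$. Let $F_n(\cdot\mid y)$ be the posterior distribution function of $\tau$, and let $\hat\tau$ be its mean.

**Theorem 2 (Valid and optimal inference).** *Under Conditions 1 and 2, the following limits hold uniformly over $\theta\in\Theta_0$ and over all designs satisfying the conditions with the same constants.*

*(i) The posterior distribution is asymptotically calibrated:*
$$
\sup_{0\le u\le1}\big|\operatorname{pr}_\theta\{F_n(\tau(\theta)\mid y)\le u\}-u\big|\to0 .
$$

*(ii) The posterior mean is locally asymptotically minimax:*
$$
\lim_{L\to\infty}\limsup_{n\to\infty}\Big|\,n\operatorname E_\theta\{\hat\tau-\tau(\theta)\}^2-\inf_{\tilde\tau}\sup_{|\theta'-\theta|_\infty\le L/\sqrt n}n\operatorname E_{\theta'}\{\tilde\tau-\tau(\theta')\}^2\Big|=0,
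$$
*where the infimum is over all estimators.*

Thus the interval between the 2.5% and 97.5% posterior quantiles of $r^2$ has coverage tending to 95%. Its length is $O_P(n^{-1/2})$, by Lemma 4 below.

*Remark.* Coverage averaged over the prior is automatic. The theorem gives coverage at each parameter value, uniformly. It does not rest on a Bernstein–von Mises theorem, since it also applies to design (6). No limit is assumed for the design, the information or the law of $\hat\tau$.

## 4. Validity of the normal approximation

Let $S^{(i)}$ and $I_n^{(i)}$ be the score and information of the data without $y_i$, still normalized by $n$.

**Theorem 3 (A Lindeberg condition).** *Assume Conditions 1 and 2, and let $\theta_n\in\Theta_0$. The condition*
$$
\max_{i\le n}\|I_n(\theta_n)-I_n^{(i)}(\theta_n)\|\to0 \tag{7}
$$
*holds if and only if (5) holds both for the full data and, for every sequence $i_n$, for the data without $y_{i_n}$. Under (7),*
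$$
\{nI_n(\hat\theta)\}^{1/2}(\hat\theta-\theta_n)\Longrightarrow\mathcal N(0,I),\qquad 2\{\ell(\hat\theta)-\ell(\theta_n)\}\Longrightarrow\chi^2_d .
$$

*Remark.* For the full data, the proof uses only that $\max_i|\operatorname{cov}\{y_i-\psi(\eta_i),S\}|\to0$. These covariances have a bounded sum of squares, so only boundedly many can exceed a given threshold. They all vanish when $\mu_\theta\equiv0$, by the symmetry $(z,y)\mapsto(-z,1-y)$. Without fixed effects or offsets, normal theory therefore holds for every admissible design.

## 5. Discussion

For binary traits, spectral conditions on the relationship matrix suffice for valid and optimal inference, but not for the normal approximation. Posterior intervals remain calibrated whether or not a few responses are influential. The integrand in (2) is log-concave, so each likelihood value can be approximated to a prescribed relative error in randomized polynomial time (Lovász and Vempala, 2006).

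The results have limits. The proofs use boundedness of the logistic score and do not cover probit or Poisson responses. They require Gaussian random effects and a fixed parameter dimension, and inference requires an interior parameter. The bounded spectrum excludes designs with many observations per random effect, such as the complete crossed table. Case–control ascertainment is not treated. Finally, we have not shown that (5) for the full data alone implies (7).

# Supplementary Material

## Organization of the supplementary material

Section S1 collects the tools. Sections S2–S4 prove Theorems 1–3, and Section S5 proves the two propositions. Expectations are under $\theta$ unless marked otherwise, and $\langle\cdot\rangle$ denotes conditional expectation given $y$. Scalar functions act coordinatewise on vectors, and $\odot$ is the coordinatewise product.

## S1. Preliminaries

### S1.1 The complete-data likelihood

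Define
$$
R=y-\psi(\eta),\quad \xi_j=\partial_j\mu_\theta+(\partial_jZ_\theta)z,\quad G_j=\frac{\xi_j^\top R}{\sqrt n},\quad J_{jk}=\frac1n\sum_i\psi'(\eta_i)\xi_{ji}\xi_{ki}.
$$
Then $G$ is the normalized score of $(z,y)$, and $S=\langle G\rangle$. Put $\bar J=\operatorname EJ$.

**Lemma 1.** *The following hold uniformly in $\theta$ and bounded $h$, for large $n$.*

*(i) For each integer $k$, of either sign, $\operatorname E\Lambda_\theta(h)^k$ and $\operatorname E\exp(kh^\top G)$ are bounded. All moments of $G$, $S$ and $\nabla^2\lambda_\theta(0)$ are bounded.*

*(ii) The matrix $\bar J$ is Lipschitz in $\theta$, and, in $L^1$,*
$$
\Lambda_\theta(h)=\langle e^{h^\top G}\rangle e^{-h^\top\bar Jh/2}+o(1),\qquad \nabla^2\lambda_\theta(0)=\operatorname{cov}(G\mid y)-\bar J+o(1).
$$

*Proof.* Let $\Delta$ be the change in $\eta$ when $\theta$ moves to $\theta+h/\sqrt n$ with $z$ fixed. Both $\Delta$ and $n^{-1/2}\xi_j$ are Gaussian vectors in $\mathbb R^n$, with coordinate means $O(n^{-1/2})$ and covariance norm $O(n^{-1})$. Their squared norms therefore have bounded exponential moments of each fixed order.

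The likelihood ratio $\Lambda^c$ of $(z,y)$ satisfies $|\log\Lambda^c-R^\top\Delta|\le|\Delta|^2$. Given $z$, the $R_i$ are independent, centred and bounded. Hoeffding's lemma bounds the moments of $\Lambda^c$ and $e^{h^\top G}$. Jensen's inequality transfers the bounds to $\Lambda_\theta=\langle\Lambda^c\rangle$ and $S$.Differentiating twice gives
$$
\nabla^2\lambda_\theta(0)=\operatorname{cov}(G\mid y)-\langle J\rangle+\langle n^{-1}R^\top\nabla_\theta^2\eta\rangle .
$$
The last term is $O(n^{-1/2})$ in every $L^k$. The Gaussian Poincaré inequality gives $\operatorname{var}(J_{jk})=O(n^{-1})$.

Also $\operatorname E|\Delta-n^{-1/2}\sum_jh_j\xi_j|^2=O(n^{-1})$ and $\operatorname E\sum_i|\Delta_i|^3=O(n^{-1/2})$. Taylor expansion then gives $\log\Lambda^c=h^\top G-h^\top\bar Jh/2+o_P(1)$, and (i) supplies uniform integrability. Differentiation under the expectation shows that $\bar J$ is Lipschitz. ∎

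### S1.2 Concentration and matrix tools

Let $\mathsf B$ be a Brownian motion of the same dimension as $z$, independent of $(z,y)$. Let $\gamma$ be the sequence of independent standard normal coordinates of $(z,\mathsf B)$ in an orthonormal basis.

For a function $F(\gamma,y)$, let $\mathsf DF$ be the row vector listing its partial derivatives in $\gamma$, followed by the $n$ differences
$$
\mathsf D_lF=F|_{y_l=1}-F|_{y_l=0}.
$$
For vector-valued $F$, the matrix $\mathsf DF$ has one row per coordinate. The product rule for differences is
$$
\mathsf D_l(FF^*)=F\,\mathsf D_lF^*+F^*\mathsf D_lF+(1-2y_l)\,\mathsf D_lF\,\mathsf D_lF^*. \tag{S1}
$$
We call the last term the cross term. It is absent for the Gaussian columns.

**Lemma 2.** *If $F$ is integrable and locally Lipschitz in $\gamma$, then, for $k\ge2$,*
$$
\|F-\operatorname EF\|_{L^k}\le C\sqrt k\,\big\||\mathsf DF|\big\|_{L^k}.
$$

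*Proof.* This inequality is known for functions of independent binary variables (Boucheron et al., 2005, Theorem 2) and for functions of Gaussian variables (Pisier, 1986). Apply the first to $F-\operatorname E(F\mid\gamma)$, given $\gamma$. Apply the second to $\operatorname E(F\mid\gamma)$, whose gradient is
$$
\operatorname E(\nabla_\gamma F\mid\gamma)+\sum_l\psi'(\eta_l)\operatorname E(\mathsf D_lF\mid\gamma)\nabla_\gamma\eta_l .
$$
Since $\|Z_\theta\|\le C$, this gradient has norm at most $C\operatorname E(|\mathsf DF|\mid\gamma)$. ∎

Let $\operatorname{col}(A)$ be the supremum of the column norms of $A$. If $|M_{kl}|\le|A_{kl}A^*_{kl}|$ for all $k,l$, then Cauchy–Schwarz in $k$ gives, for every vector $a$,
$$
|M^\top a|^2\le\operatorname{col}(A)^2\sum_ka_k^2\sum_l(A^*_{kl})^2. \tag{S2}
$$
Write $\|M\|_4=\|MM^\top\|_F^{1/2}$ for the Schatten norm. The fourth powers of the row norms of $M$ sum to at most $\|M\|_4^4$. Since (S2) bounds $MM^\top$ by a diagonal matrix,
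$$
\|M\|\le\operatorname{col}(A)\|A^*\|,\qquad \|M\|_4\le\operatorname{col}(A)\|A^*\|_4. \tag{S3}
$$

### S1.3 The diffusion started at the true random effects

Write $Z=Z_\theta$, and solve
$$
dz_t=(-z_t+Z^\top R_t)\,dt+\sqrt2\,d\mathsf B_t,\qquad z_0=z.
$$
A subscript $t$ means evaluation at $z_t$, so that $\eta_t=\mu_\theta+Zz_t$ and $R_t=y-\psi(\eta_t)$. Equivalently,
$$
z_t=z_t^0+\int_0^te^{-(t-s)}Z^\top R_s\,ds, \tag{S4}
$$
where $z_t^0=e^{-t}z+\sqrt2\int_0^te^{-(t-s)}d\mathsf B_s$. This vector is standard normal and linear in $\gamma$, so $\|\mathsf Dz_t^0\|\le1$.

The diffusion is reversible for the conditional law of $z$ given $y$. It starts from that law, and therefore
$$
(z_t,y)\text{ has the same distribution as }(z,y)\text{ for every }t. \tag{S5}
$$
This is a form of the Nishimori identity.

The negative log density of that law has Hessian at least $I$. By the Bakry–Émery criterion (Bakry, Gentil and Ledoux, 2014), the transition operators $P_t$ satisfy
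$$
\operatorname{var}(F\mid y)\le\langle|\nabla_zF|^2\rangle,\qquad \operatorname{var}(P_tF\mid y)\le e^{-2t}\operatorname{var}(F\mid y). \tag{S6}
$$

**Lemma 3.** *For $t\le T$ and all $(\gamma,y)$,*
$$
\|\mathsf Dz_t\|+\|\mathsf DR_t\|+\|\mathsf D\psi'(\eta_t)\|\le C_T .
$$

*Proof.* Put $A=\mathsf D\eta_t=Z\,\mathsf Dz_t$. Gronwall's inequality, applied to each column of the differenced equation (S4), gives $\operatorname{col}(A)\le C_T$. Next,
$$
\mathsf D_l\psi(\eta_{tk})=\psi'(\eta_{tk})A_{kl}+\varrho(\eta_{tk},A_{kl},y_l). \tag{S7}
$$
The remainder is zero for Gaussian columns. For the other columns,
$$
\varrho(x,a,y)=\psi\{x+(1-y)a\}-\psi(x-ya)-\psi'(x)a,
$$
so that $|\varrho|+|\partial_x\varrho|\le Ca^2$ and $|\partial_a\varrho|\le C|a|$.

By (S3), $\|\mathsf DR_t\|\le1+C_T\|\mathsf Dz_t\|$. Substitute this in (S4) and apply Gronwall's inequality again. Expansion (S7) with $\psi'$ in place of $\psi$ gives the last bound. ∎

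## S2. Proof of Theorem 1

*Tests.* Put $\bar y=y-m_\theta$. Lemma 2 gives $\|a^\top\bar y\|_{L^k}\le C\sqrt k\,|a|$. If $A$ is symmetric and $\|A\|_F=1$, then $|\mathsf D(\bar y^\top A\bar y)|\le2|A\bar y|+1$. Summing the linear bound over the rows of $A$ gives $\||A\bar y|\|_{L^k}\le C\sqrt k$. A second use of Lemma 2 shows that, for $|a|=1$,
$$
\operatorname{pr}(|a^\top\bar y|>t)\le Ce^{-ct^2},\qquad \operatorname{pr}\{|\bar y^\top A\bar y-\operatorname{tr}(A\Gamma_\theta)|>t\}\le Ce^{-ct}. \tag{S8}
$$

Let $\theta'=\theta+h/\sqrt n$, $\delta=m_{\theta'}-m_\theta$ and $D=\|\Gamma_{\theta'}-\Gamma_\theta\|_F$. We test $\theta$ against $\theta'$ in one of two ways.

If $|\delta|^2\ge D/4$, reject $\theta$ when $\delta^\top\bar y>|\delta|^2/2$. Both error probabilities are at most $Ce^{-c|\delta|^2}$.

Otherwise take $A=(\Gamma_{\theta'}-\Gamma_\theta)/D$, and reject when $\bar y^\top A\bar y>\operatorname{tr}(A\Gamma_\theta)+D/4$. Under $\theta'$, substitute $\bar y=(y-m_{\theta'})+\delta$. The quadratic term has mean $\operatorname{tr}(A\Gamma_\theta)+D$. The constant term is at most $D/4$ in absolute value, and the linear term exceeds $D/4$ in absolute value with probability at most $Ce^{-cD}$. Both error probabilities are thus at most $Ce^{-cD}$.

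Condition 2 gives $|\delta|^2+D\ge c|h|-1$. The Hellinger affinity is at most the sum of the square roots of the two errors, so
$$
\operatorname E\Lambda_\theta(h)^{1/2}\le Ce^{-c|h|}. \tag{S9}
$$

*The supremum.* We may assume that $n$ is large. Cover $\sqrt n(\Theta-\theta)$, with bounded overlap, by unit cubes contained in it. On each cube $Q$, the Sobolev inequality with $k=d+1$, applied to $\Lambda_\theta^{1/(2k)}$, gives
$$
\sup_Q\Lambda_\theta^{1/2}\le C\int_Q\Lambda_\theta^{1/2}(1+|\nabla\lambda_\theta|^k)\,dh .
$$
By Hölder's inequality,
$$
\operatorname E(\Lambda_\theta^{1/2}|\nabla\lambda_\theta|^k)\le(\operatorname E\Lambda_\theta^{1/2})^{1/2}\{\operatorname E(\Lambda_\theta|\nabla\lambda_\theta|^{4k})\}^{1/4}.
$$
The last expectation is a moment of the score under $\theta+h/\sqrt n$, and is bounded. Summing over cubes and using (S9) gives
$$
\operatorname E\sup_{|h|\ge t}\Lambda_\theta^{1/2}+\operatorname E\Big(\int_{|h|\ge t}\Lambda_\theta\,dh\Big)^{1/2}\le Ce^{-ct}. \tag{S10}
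$$
Since $\Lambda_\theta\ge1$ at its maximizer, the tail bound follows.

*Information.* The upper bound is in Lemma 1. Let $\partial$ be the derivative along a unit vector $b$. The Cramér–Rao inequality, applied to the statistics in (S8), gives
$$
|\partial m_\theta|^2+\|\partial\Gamma_\theta\|_F^2\le Cn\,b^\top I_n(\theta)b .
$$
By Condition 2 the left side is at least $cn$. ∎

The same bounds control posterior tails.

**Lemma 4.** *Let $Q$ be a box with sides at least one and $0\in Q\subset\sqrt n(\Theta-\theta)$. Let $\Pi_\theta^Q$ have density proportional to $\Lambda_\theta$ on $Q$. Then, for large $n$, $\operatorname E(\int_Q\Lambda_\theta)^{-1}\le C$ and $\operatorname E\,\Pi_\theta^Q(|h|>t)\le Ce^{-ct}$.*

*Proof.* Choose a unit cube $Q_0\subset Q$ containing zero. Jensen's inequality gives $(\int_Q\Lambda_\theta)^{-1}\le\int_{Q_0}\Lambda_\theta^{-1}$, and Lemma 1 applies. For the second claim, bound the probability by its fourth root, and use Cauchy–Schwarz and (S10). ∎

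## S3. Proof of Theorem 2

### S3.1 The local likelihood is asymptotically a pivot

**Lemma 5 (Coupling).** *Fix $L$. Whenever $\theta\in\Theta_0$ and $|\tilde\theta-\theta|\le L/\sqrt n$, data $y$ drawn under $\theta$ and $\tilde y$ drawn under $\tilde\theta$ can be coupled so that, for each $h$,*
$$
\operatorname E|\Lambda_{\tilde\theta}(h;\tilde y)-\Lambda_\theta(h;y)|\to0,\qquad \operatorname E\|\nabla^2\lambda_{\tilde\theta}(0;\tilde y)-\nabla^2\lambda_\theta(0;y)\|\to0 .
$$
*The convergence is uniform in $\theta$, $\tilde\theta$ and the design. In particular, $I_n(\tilde\theta)-I_n(\theta)\to0$.*

*Proof.* A tilde marks quantities computed from $(\tilde\theta,\tilde y)$, with the same $z$ and $\mathsf B$. Fix $T$. Constants may depend on $T$ and $L$, and all times lie in $[0,T]$.

*Construction.* Given $(\gamma,y)$, obtain $\tilde y$ by flipping each $y_l$ independently with probability
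$$
\pi_l=\{1-f(y_l\mid\tilde\eta_l)/f(y_l\mid\eta_l)\}_+ ,
$$
where the predictors are evaluated at $z$. Given $\gamma$, the $\tilde y_l$ are then independent with success probabilities $\psi(\tilde\eta_l)$. Hence (S5) holds for both diffusions.

Put $\varepsilon=\min(1,\,n^{-1/2}+|\tilde\eta-\eta|_\infty)$, again evaluated at $z$, and $k=\lceil\log n\rceil$. Then
$$
\pi_l\le\varepsilon,\qquad \|\sqrt\varepsilon\|_{L^k}\le n^{-1/4+o(1)} .
$$
As a function of $(\eta_l,\tilde\eta_l-\eta_l)$, the probability $\pi_l$ has partial derivatives bounded almost everywhere by $\varepsilon$ and by one. The Jacobian of $(\pi_l)$ in $\gamma$ therefore has norm at most $C\varepsilon$.

Write $\tilde{\operatorname E}$ and $\widetilde{\operatorname{var}}$ for moments given $(\gamma,y)$. For any $F(\gamma,y)$ and $\tilde F(\gamma,\tilde y)$,
$$
|\mathsf D(\tilde{\operatorname E}\tilde F-F)|\le\tilde{\operatorname E}|\mathsf D\tilde F-\mathsf DF|+C\varepsilon\,\tilde{\operatorname E}|\mathsf D\tilde F|,\qquad \widetilde{\operatorname{var}}(\tilde F)\le\varepsilon\,\tilde{\operatorname E}|\mathsf D\tilde F|^2. \tag{S11}
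$$
Here $\mathsf D\tilde F$ is taken in $(\gamma,\tilde y)$. The second bound is the Efron–Stein inequality.

For the first bound, let $p_l$ be the conditional success probability of $\tilde y_l$. Then
$$
\mathsf D_l\tilde{\operatorname E}\tilde F=(\mathsf D_lp_l)\,\tilde{\operatorname E}\mathsf D_l\tilde F,\qquad \nabla_\gamma\tilde{\operatorname E}\tilde F=\tilde{\operatorname E}\nabla_\gamma\tilde F+\sum_l(\tilde{\operatorname E}\mathsf D_l\tilde F)\nabla_\gamma p_l .
$$
It remains to use $|\mathsf D_lp_l-1|\le\varepsilon$ and the Jacobian bound above.

*Comparing the Jacobians.* Define
$$
\delta_t=\tilde\eta_t-\eta_t,\qquad \zeta_t=\max_j(\tilde{\operatorname E}\delta_{tj}^2)^{1/2},\qquad [M]=\sup_{|a|\le1}(\tilde{\operatorname E}|M^\top a|^2)^{1/2}.
$$
The last expression is a seminorm. It satisfies $[M_0M]\le\|M_0\|[M]$ whenever $M_0$ does not depend on $\tilde y$.

Put $A=\mathsf D\eta_t$ and $\tilde A=\mathsf D\tilde\eta_t$. By (S7),
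$$
\mathsf DR_t-\mathsf D\tilde R_t=\operatorname{diag}\{\psi'(\eta_t)\}(\tilde A-A)+\operatorname{diag}\{\psi'(\tilde\eta_t)-\psi'(\eta_t)\}\tilde A+M .
$$
The matrix $M$ vanishes on the Gaussian columns, and otherwise
$$
|M_{jl}|\le C(|A_{jl}|+|\tilde A_{jl}|)\big\{|\tilde A_{jl}-A_{jl}|+(|\delta_{tj}|+|\tilde y_l-y_l|)|A_{jl}|\big\}.
$$
The first term has seminorm at most $[\tilde A-A]$. The second has seminorm at most $C\zeta_t$, because $\|\tilde A\|\le C$ by Lemma 3.

Apply (S2) to the third term. For each $j$, the squares of the expression in braces have conditional expected sum at most $C([\tilde A-A]^2+\zeta_t^2+\varepsilon)$. Therefore
$$
[\mathsf D\tilde R_t-\mathsf DR_t]\le C([\tilde A-A]+\zeta_t+\sqrt\varepsilon). \tag{S12}
$$
Now use (S4), $\|\tilde Z-Z\|\le Cn^{-1/2}$ and Gronwall's inequality to obtain
$$
[\mathsf D\tilde z_t-\mathsf Dz_t]+[\mathsf D\tilde\eta_t-\mathsf D\eta_t]\le C\Big(\sqrt\varepsilon+\int_0^t\zeta_s\,ds\Big). \tag{S13}
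$$

*Closing the bound.* By (S5), $\operatorname E\delta_t=\mu_{\tilde\theta}-\mu_\theta$, whose coordinates are $O(n^{-1/2})$. This step is the reason for starting the diffusion at the true $z$.

Apply Lemma 2 to $\tilde{\operatorname E}\delta_{tj}$, using (S11) and (S13). A maximum of $n$ variables has $L^k$ norm at most $n^{1/k}\le e$ times their largest $L^k$ norm. Together with the variance bound in (S11), this gives
$$
\|\zeta_t\|_{L^k}\le C\sqrt{\log n}\,\Big(\|\sqrt\varepsilon\|_{L^k}+\int_0^t\|\zeta_s\|_{L^k}\,ds\Big).
$$
Since $\exp(C\sqrt{\log n})=n^{o(1)}$, Gronwall's inequality yields
$$
\sup_{t\le T}\|\zeta_t\|_{L^k}\le n^{-1/4+o(1)}. \tag{S14}
$$

*The complete-data score.* Fix one component of $G$, and let $\xi$ be the corresponding $\xi_j$. By (S12)–(S14),
$$
\kappa=[\mathsf D\tilde\xi_T-\mathsf D\xi_T]+[\mathsf D\tilde R_T-\mathsf DR_T]\to0\quad\text{in }L^4 .
$$
We also have $\tilde{\operatorname E}|\tilde R_t-R_t|^2\le2n(\varepsilon+\zeta_t^2)$. Hence, by (S4) and (S5),
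$$
\operatorname E|\tilde R_T-R_T|^2+\operatorname E|\tilde\xi_T-\xi_T|^2=o(n).
$$

Drop the subscript $T$. By (S1), the transpose of $\sqrt n(\mathsf D\tilde G-\mathsf DG)$ equals
$$
(\mathsf D\tilde\xi-\mathsf D\xi)^\top R+(\mathsf D\tilde R-\mathsf DR)^\top\xi+(\mathsf D\tilde\xi)^\top(\tilde R-R)+(\mathsf D\tilde R)^\top(\tilde\xi-\xi),
$$
plus the difference of the cross terms. The vectors $R$ and $\xi$ do not depend on $\tilde y$, so the first two terms have conditional second moment at most $(n+|\xi|^2)\kappa^2$. The next two have second moment $o(n)$, by Lemma 3.

The difference of the cross terms has squared norm at most
$$
C\big(\|\mathsf D\tilde\xi-\mathsf D\xi\|_F^2+\|\mathsf D\tilde R-\mathsf DR\|_F^2+|\tilde y-y|^2\big).
$$
Each matrix has $n$ rows, so the conditional expectation of this quantity is at most $Cn(\kappa^2+\varepsilon)$. Thus $\operatorname E|\mathsf D\tilde G-\mathsf DG|^2\to0$.

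Similarly, $|\mathsf D\tilde G|\le C(1+n^{-1/2}|\tilde\xi|)$ is bounded in $L^4$. Both $G_T$ and $\tilde G_T$ have mean zero, by (S5). Lemma 2 and (S11) now give
$$
\operatorname E|\tilde G_T-G_T|^2\to0. \tag{S15}
$$

*Passing to conditional expectations.* Let $\varphi$ be bounded and Lipschitz. By (S6), $\operatorname E\{\varphi(G_T)\mid z,y\}$ is within $e^{-T}\sup|\varphi|$ of $\operatorname E\{\varphi(G)\mid y\}$ in $L^2$. The same holds for the perturbed system. Since $\mathsf B$ is independent of $(z,y,\tilde y)$, (S15) implies
$$
\limsup_n\operatorname E\big|\operatorname E\{\varphi(\tilde G)\mid\tilde y\}-\operatorname E\{\varphi(G)\mid y\}\big|\le2e^{-T}\sup|\varphi| .
$$
Let $T\to\infty$. By Lemma 1(i) and truncation, the conclusion extends to polynomials and to $\varphi(x)=e^{h^\top x}$. Lemma 1(ii) completes the proof. The last assertion follows from $I_n=-\operatorname E\nabla^2\lambda_\theta(0)$. ∎

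### S3.2 Coverage and minimax risk

It suffices to consider an arbitrary sequence of admissible designs and points $\theta_n\in\Theta_0$. Put $b=\nabla\tau(\theta_n)$, and let $\mathcal Q_L$ be the cube $|\theta-\theta_n|_\infty\le L/\sqrt n$.

For $\theta\in\mathcal Q_L$, let $\Pi_\theta$ be the law in Lemma 4 with $Q=\sqrt n(\Theta-\theta)$, and set
$$
U_\theta=\Pi_\theta(b^\top h\le0),\qquad V_\theta=\int b^\top h\,d\Pi_\theta .
$$

*Removing the prior.* The prior is bounded above and below, so the tail bound of Lemma 4 also holds for the actual posterior. On bounded sets of $h$, the prior is asymptotically constant, and $\sqrt n\{\tau(\theta+h/\sqrt n)-\tau(\theta)\}-b^\top h\to0$.

The sets $\{h:\tau(\theta+h/\sqrt n)\le\tau(\theta)\}$ and $\{h:b^\top h\le0\}$ thus differ locally by a set of vanishing volume. That set has vanishing posterior probability, because $\operatorname E\Lambda_\theta(h)=1$. Consequently, under $\theta$ and uniformly over $\mathcal Q_L$,
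$$
F_n(\tau(\theta)\mid y)-U_\theta\to0,\qquad \sqrt n\{\hat\tau-\tau(\theta)\}-V_\theta\to0\quad\text{in }L^2. \tag{S16}
$$

*Local constancy.* By Lemma 5 and dominated convergence, the coupled likelihood ratios at $\theta$ and $\theta_n$ are close in $L^1(dh)$ on bounded sets. Lemma 4 controls the tails and the normalizing constants. Hence, under the coupling,
$$
(U_\theta,V_\theta)-(U_{\theta_n},V_{\theta_n})\to0\quad\text{in }L^2,\text{ uniformly over }\mathcal Q_L. \tag{S17}
$$

*Averaging.* Draw $\vartheta$ uniformly from $\mathcal Q_L$, and draw $y$ under $\vartheta$. Define $U^L$ and $V^L$ like $U_\vartheta$ and $V_\vartheta$, but with $\Pi_\vartheta$ restricted to $\sqrt n(\mathcal Q_L-\vartheta)$.

This restricted law is the exact posterior for the uniform prior. Therefore $U^L$ is exactly uniform on $[0,1]$. Also $\operatorname E(V^L)^2$ is the minimal Bayes risk for estimating $\sqrt n\,b^\top\vartheta$ under squared error.

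With probability $1-O(L^{-1/2})$, the point $\vartheta$ is at least $(L/n)^{1/2}$ from the boundary of $\mathcal Q_L$. On that event, the restriction removes expected mass at most $Ce^{-c\sqrt L}$. Lemma 4 also bounds all moments of $V^L$ and $V_\vartheta$, uniformly in $L$. It follows that
$$
\lim_{L\to\infty}\limsup_n\operatorname E\{(U^L-U_\vartheta)^2+(V^L-V_\vartheta)^2\}=0. \tag{S18}
$$

By (S17) and (S18), $U_{\theta_n}$ converges in distribution to the uniform law. With (S16), this proves (i).

For (ii), (S16) and (S17) show that the normalized risk of $\hat\tau$ is $\operatorname EV_{\theta_n}^2+o(1)$ throughout $\mathcal Q_L$. This bounds the local minimax risk from above.

On $\mathcal Q_L$, the target $\sqrt n\,\tau(\theta)$ differs from $\sqrt n\,b^\top\theta$ by a constant plus $o(1)$. The local minimax risk is therefore at least the Bayes risk $\operatorname E(V^L)^2-o(1)$. By (S17) and (S18), the two bounds agree as $n\to\infty$ and then $L\to\infty$. ∎

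## S4. Proof of Theorem 3

### S4.1 Concentration of the observed information

Work at $\theta=\theta_n$ and assume (7). Fix a unit direction, write $\partial$ for the derivative along it, and let $\xi$, $G$ and $S$ be the corresponding components. We show that $H=n^{-1}\partial^2\ell$ satisfies
$$
\operatorname E|H-\operatorname EH|\to0. \tag{S19}
$$

*Linear response.* A dot denotes $n^{-1/2}\partial$, applied through (S4) with $(\gamma,y)$ fixed. Put
$$
\omega_t=\psi'(\eta_t),\qquad v_t=\dot z_t,\qquad w_t=\dot\eta_t=n^{-1/2}\xi_t+Zv_t .
$$
Then
$$
\frac{dv_t}{dt}=-v_t+n^{-1/2}(\partial Z)^\top R_t-Z^\top(\omega_t\odot w_t),\qquad v_0=0. \tag{S20}
$$
Since $Z^\top\operatorname{diag}(\omega_t)Z\succeq0$, we have $\operatorname E|v_t|^2+\operatorname E|w_t|^2\le C$ for all $t$.

Differentiating $\langle F\rangle=\langle P_tF\rangle$ in $\theta$ and using reversibility gives
$$
n^{-1/2}\partial\langle F\rangle=\langle\dot F_t\rangle+\operatorname{cov}(F,P_tG\mid y).
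$$
First take $F=G$. By (S5) and (S6),
$$
\operatorname E|H-\langle Y\rangle|\le C(e^{-T}+n^{-1/2}),\qquad Y=n^{-1/2}\{R_T^\top(\partial Z)v_T-\xi_T^\top(\omega_T\odot w_T)\}. \tag{S21}
$$
Next take $F=a^\top\psi(\eta)$ with $|a|=1$, whose conditional variance is bounded by (S6). This gives
$$
|\operatorname E(\omega_t\odot w_t)-\chi|\le Ce^{-t},\qquad \chi=\operatorname E\{n^{-1/2}\partial\langle\psi(\eta)\rangle\}. \tag{S22}
$$

Differentiating $\operatorname E_\theta\{y-\langle\psi(\eta)\rangle\}=0$ shows that $\chi_i=\operatorname E(R_iS)$. Now $S^{(i)}=\operatorname E(S\mid y_{-i})$ and $\operatorname E(R_iS^{(i)})=0$, so $\chi_i^2\le\|I_n-I_n^{(i)}\|$. Hence $\epsilon=|\chi|_\infty\to0$.

*Removing transient peaks.* At finite times, $w_t$ may have large coordinates even though $\epsilon$ is small. We compare it with a process in which they are removed.

Let $s_\epsilon(x)=\operatorname{sign}(x)(|x|-\epsilon)_+$. For a random vector $x$, define a deterministic vector $\beta_t(x)$ and a random vector $\mathcal M_t(x)$ by
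$$
\beta_t(x)_i=\frac{s_\epsilon\{\operatorname E(\omega_{ti}x_i)\}}{\operatorname E\omega_{ti}},\qquad \mathcal M_t(x)=\omega_t\odot\{x-\beta_t(x)\}.
$$
By (S5) and Condition 1, $\operatorname E\omega_{ti}\ge c$, so both maps are Lipschitz in $L^2$. Since $s_\epsilon$ is 1-Lipschitz, the weighted Cauchy–Schwarz inequality gives
$$
\operatorname E(x-x')^\top\{\mathcal M_t(x)-\mathcal M_t(x')\}\ge0. \tag{S23}
$$

Let $v_t^\circ$ solve (S20) with $w_t$ replaced by
$$
u_t=w_t^\circ-\beta_t(w_t^\circ),\qquad w_t^\circ=n^{-1/2}\xi_t+Zv_t^\circ .
$$
This is a Lipschitz differential equation in $L^2$, so it has a unique solution.

By (S22), $|\beta_t(w_t)|\le Ce^{-t}$. Also $\omega_t\odot w_t=\mathcal M_t(w_t)+\omega_t\odot\beta_t(w_t)$. Subtracting the two equations and using (S23), we find that $\Delta_t=(\operatorname E|v_t-v_t^\circ|^2)^{1/2}$ satisfies
$$
\tfrac12\,d\Delta_t^2/dt\le-\Delta_t^2+Ce^{-t}\Delta_t .
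$$
Thus $\Delta_t\le Cte^{-t}$, and $(\operatorname E|w_t-u_t|^2)^{1/2}\le C(1+t)e^{-t}$.

Define $Y^\circ$ as in (S21), with $(v_T^\circ,u_T)$ in place of $(v_T,w_T)$. Then
$$
\operatorname E|Y-Y^\circ|\le C(1+T)e^{-T}. \tag{S24}
$$
The constant in (S24) does not depend on $T$.

*Delocalization.* The path $\beta_t(w_t^\circ)$ is deterministic, so $\mathsf D$ annihilates it. By (S1), (S3) and Lemma 3,
$$
\|\mathsf D(\omega_t\odot u_t)\|_4\le C_T(|u_t|_4+\|\mathsf Du_t\|_4).
$$
The matrices $n^{-1/2}\mathsf D\xi_t$ and $n^{-1/2}\mathsf DR_t$ have $n$ rows, and hence Schatten norm at most $C_Tn^{-1/4}$. Applying $\mathsf D$ to the equation for $v^\circ$ and using Gronwall's inequality gives
$$
\|\mathsf Dv_t^\circ\|_4+\|\mathsf Du_t\|_4\le C_T\Big(n^{-1/4}+\int_0^t|u_s|_4\,ds\Big). \tag{S25}
$$

Lemma 2 with $k=4$ gives $\operatorname E|u_t-\operatorname Eu_t|_4^4\le C\operatorname E\|\mathsf Du_t\|_4^4$. For the mean, the definition of $\beta_t$ gives
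$$
|\operatorname E(\omega_{ti}u_{ti})|\le\min\{\epsilon,|\operatorname E(\omega_{ti}w_{ti}^\circ)|\},
$$
so the fourth powers of these quantities sum to at most $C\epsilon^2$. Moreover,
$$
c\,|\operatorname Eu_{ti}|\le|\operatorname E(\omega_{ti}u_{ti})|+\operatorname{var}(u_{ti})^{1/2}.
$$
Therefore
$$
\operatorname E|u_t|_4^4\le C_T\Big(\epsilon^2+n^{-1}+\int_0^t\operatorname E|u_s|_4^4\,ds\Big),
$$
and Gronwall's inequality gives $\sup_{t\le T}\operatorname E|u_t|_4^4\le C_T(\epsilon^2+n^{-1})\to0$.

Finally, (S1) and Lemma 3 give
$$
|\mathsf DY^\circ|\le C_T\Big[\frac{|v_T^\circ|+|u_T|}{\sqrt n}+\Big(1+\frac{|\xi_T|}{\sqrt n}\Big)\big\{\|\mathsf Dv_T^\circ\|+\|\mathsf D(\omega_T\odot u_T)\|\big\}\Big].
$$
Here we used that there are $n$ cross terms, each at most $C_Tn^{-1/2}$ times the expression in braces. The right side tends to zero in $L^2$, by (S25) and the preceding bounds. Lemma 2 then gives $\operatorname{var}(Y^\circ)\to0$.

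With (S21) and (S24), this shows $\limsup_n\operatorname E|H-\operatorname EH|\le C(1+T)e^{-T}$ for every $T$. This proves (S19).

### S4.2 Normal limits and the converse

*Sufficiency.* By (S19) and polarization, $\nabla^2\lambda_{\theta_n}(0)+I_n(\theta_n)\to0$ in $L^1$. Lemma 5 transfers this to $\tilde\theta=\theta_n+h/\sqrt n$, and Lemma 1(i) upgrades it to $L^2$ convergence under $\tilde\theta$.

We have $\nabla^2\lambda_{\tilde\theta}(0)=\nabla^2\lambda_{\theta_n}(h)$, and $\operatorname E\Lambda_{\theta_n}(h)^{-1}$ is bounded. Cauchy–Schwarz therefore gives
$$
\operatorname E\|\nabla^2\lambda_{\theta_n}(h)+I_n(\theta_n)\|\to0,
$$
uniformly for bounded $h$. Integration along a segment proves (5).

The same change of measure bounds $\operatorname E|\nabla\lambda_{\theta_n}(h)|^{d+1}$. By Morrey's inequality, $\lambda_{\theta_n}$ is asymptotically equicontinuous, so (5) is uniform on bounded sets.

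Pass to a subsequence on which $I_n(\theta_n)\to I_*$ and $S\Longrightarrow S_*$. The likelihood ratios are uniformly integrable with mean one. Hence $\operatorname E\exp(h^\top S_*-h^\top I_*h/2)=1$ for all $h$, and $S_*\sim\mathcal N(0,I_*)$.

Theorem 1 and the uniform expansion give $\sqrt n(\hat\theta-\theta_n)=I_n(\theta_n)^{-1}S+o_P(1)$. Lemma 5 gives $I_n(\hat\theta)-I_n(\theta_n)\to_P0$. Both stated limits follow.

The likelihood ratio without $y_i$ is $\operatorname E\{\Lambda_{\theta_n}(h)\mid y_{-i}\}$. Under (7), $S-S^{(i)}\to0$ in $L^2$, uniformly in $i$. Thus $\Lambda_{\theta_n}(h)-\exp(h^\top S^{(i)}-h^\top I_n^{(i)}h/2)\to0$ in $L^1$, by Lemma 1(i) and Jensen's inequality. Taking conditional expectations proves (5) for the reduced data.

*Necessity.* Suppose both expansions hold, and that $b^\top(I_n-I_n^{(i)})b\ge\iota>0$ along a subsequence, for some $i=i_n$ and a fixed unit vector $b$. Let $p_s$ be the conditional probability of the observed $y_i$ given $y_{-i}$, under $\theta_n+sb/\sqrt n$. Subtracting the expansions gives, for each fixed $s>0$,
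$$
\log p_s\le s\,b^\top(S-S^{(i)})-\iota s^2/2+o_P(1).
$$
The random coefficient is bounded in $L^2$. Taking $s$ large therefore makes $\limsup_n\operatorname{pr}(p_s\ge1/2)$ arbitrarily small.

On the other hand, for each $y_{-i}$, at least one value of $y_i$ has $p_s\ge1/2$. Under $\theta_n$, either value has conditional probability at least $\operatorname E\{\psi'(\eta_i)\mid y_{-i}\}$. Hence $\operatorname{pr}(p_s\ge1/2)\ge\operatorname E\psi'(\eta_i)\ge c$, a contradiction. ∎

## S5. Proofs of the propositions

### S5.1 Proof of Proposition 1

Take $Z_\theta=(\Sigma_b^{1/2}\otimes p^{-1/2}X,\ \Sigma_e^{1/2}\otimes I_N)$. Condition 1 is then immediate. For Condition 2, let $\Delta$ denote differences between two parameter values, and put $\mathcal D=|\Delta m|^2+\|\Delta\Gamma\|_F^2$.

*One trait.* Fix trait $j$. Let $\phi$ be $\psi$ convolved with the known law $\mathcal N(0,\Sigma_{e,jj})$. For a standard normal $g$, let $t(m,s)$ solve $\operatorname E\phi(t+sg)=m$. Define
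$$
\Xi(m_1,m_2,s_1,s_2,\kappa)=\operatorname{cov}\{\phi(t_1+s_1g_1),\phi(t_2+s_2g_2)\},
$$
where $t_a=t(m_a,s_a)$ and $g_1,g_2$ are standard normal with correlation $\kappa$. All arguments range over compact sets on which $0<m_a<1$ and $s_a>0$.

Gaussian integration by parts gives $\partial_\kappa\Xi=s_1s_2\operatorname E(\phi'\phi')$. Since $\Xi=0$ at $\kappa=0$, it follows that $|\partial_{m_a}\Xi|\le C|\kappa|$.

Put $g_*=-\partial_st(m_1,s_1)$, so that $\operatorname E\{\phi'(t_1+s_1g_1)(g_1-g_*)\}=0$. With $\Phi(x)=\operatorname E\{\phi(t_2+s_2g_2)\mid g_1=x\}$,
$$
\partial_{s_1}\Xi=\operatorname E\big[\phi'(t_1+s_1g_1)(g_1-g_*)\{\Phi(g_1)-\Phi(g_*)\}\big].
$$
The derivative $\Phi'$ equals $\kappa$ times a positive continuous function. By compactness, $\partial_{s_a}\Xi/\kappa\ge c$ whenever $\kappa\ne0$.

For individuals $i\ne i'$, the response covariance is $\Xi$, with
$$
s_1^2=\Sigma_{b,jj}K_{ii},\qquad s_2^2=\Sigma_{b,jj}K_{i'i'},\qquad \kappa=K_{ii'}/(K_{ii}K_{i'i'})^{1/2}.
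$$
Therefore
$$
|K_{ii'}||\Delta\Sigma_{b,jj}|\le C|\Delta\Gamma_{ij,i'j}|+C|K_{ii'}|(|\Delta m_{ij}|+|\Delta m_{i'j}|).
$$
Square and sum, using (4) and $\sum_{i'}K_{ii'}^2\le C$. This gives $N|\Delta\Sigma_{b,jj}|^2\le C\mathcal D$. Since $t(m,s)$ is Lipschitz, we also obtain $|W\Delta\alpha_j|^2\le C\mathcal D$, and hence $N|\Delta\alpha_j|^2\le C\mathcal D$.

*Two traits.* Let $j\ne k$, and let $\varkappa$ be the covariance of $\eta_{ij}$ and $\eta_{i'k}$. The covariance of the two responses has derivative $\operatorname E(\psi'\psi')\ge c$ in $\varkappa$. Its derivatives in the marginal means and variances are $O(|\varkappa|)$.

Integrate along the segment joining the two values of $(\alpha,\Sigma_b,\Sigma_e)$. For $i\ne i'$ we have $\varkappa=\Sigma_{b,jk}K_{ii'}$, so
$$
|K_{ii'}||\Delta\Sigma_{b,jk}|\le C|\Delta\Gamma_{ij,i'k}|+C|K_{ii'}|(\mathcal D/N)^{1/2}.
$$
Squaring and summing gives $N|\Delta\Sigma_{b,jk}|^2\le C\mathcal D$.

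For $i=i'$ we have $\varkappa=\Sigma_{b,jk}K_{ii}+\Sigma_{e,jk}$, and the same argument gives $N|\Delta\Sigma_{e,jk}|^2\le C\mathcal D$. The parametrization is bi-Lipschitz on $\Theta$, so Condition 2 follows. ∎

### S5.2 Proof of Proposition 2

In (6), $\|K\|\le4$, the diagonal entries are at least one, and the twin pairs contribute at least $n-1$ to the off-diagonal sum. Thus (4) holds.

Consider the model of independent pairs with parameters $(a,\sigma)$, and let $\mathcal I$ be its information per observation. As $\sigma\downarrow0$, the ratio $\mathcal I_{12}/\sigma$ tends to the third central moment $\psi''(a)\ne0$ of a Bernoulli variable with mean $\psi(a)$. Hence $\mathcal I_{12}\ne0$ for small $\sigma$.

Given $z_0$, the first $n-1$ responses under $\sigma+h/\sqrt n$ follow this pair model, with local parameter $k+o(1)$, where $k=(\sigma z_0,h)^\top$. Let $T_n$ be the normalized score of the pair model. Its classical local expansion holds in $L^1$ and may be integrated over $z_0$. Up to a factor free of $h$, the likelihood is thus asymptotically
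$$
\int\exp(k^\top T_n-k^\top\mathcal Ik/2)\,f(y_n\mid a+\sigma z_0)\,e^{-z_0^2/2}\,dz_0 .
$$
Completing the square expresses this as the exponential of a quadratic in $h$, multiplied by
$$
\operatorname E_g f(y_n\mid x_n-bh+sg),\qquad b=\frac{\sigma^2\mathcal I_{12}}{1+\sigma^2\mathcal I_{11}}\ne0 .
$$
Here $g$ is standard normal, $s>0$ is constant, and $x_n$ is tight and free of $h$.

As a function of $h$, this factor tends to one in one direction and to zero in the other. Its logarithm is therefore not a quadratic. No subsequential limit of $\lambda_\sigma$ is quadratic, and (5) fails along every subsequence.

Now suppose that the stated normal limit held for every $h$. Pass to a subsequence with $I_n(\sigma)\to I_*$, put $\hat h=\sqrt n(\hat\sigma-\sigma)$, and write $\operatorname E_h$ for expectation under $\sigma+h/\sqrt n$. Theorem 1 and Lemma 5 give the bounded convergences
$$
\operatorname E_h\hat h\to h,\qquad \operatorname E_h(\hat h-h)^2\to1/I_*,\qquad \operatorname E_h\lambda_\sigma'(h)^2\to I_* .
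$$
Since $(d/dh)\operatorname E_h\hat h=\operatorname E_h\{(\hat h-h)\lambda_\sigma'(h)\}$, for every $L$ we obtain
$$
\int_{-L}^L\operatorname E_h\{\lambda_\sigma'(h)-I_*(\hat h-h)\}^2\,dh\to0 .
$$
By Lemma 1(i) and Cauchy–Schwarz, $\lambda_\sigma(h)=I_*(\hat hh-h^2/2)+o_P(1)$ under $\sigma$. This is a quadratic limit, a contradiction. ∎
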